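\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Top}{{\mathrm{Top}}}
\newcommand{\CAT}{{\mathrm{CAT}}}
\newcommand{\Sq}{{\mathrm{Sq}}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}
\title[The Sharp Stable Equivalence Theorem]{The Sharp Form of Mazur's Stable Equivalence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tangentially homotopy equivalent closed $n$-manifolds become isomorphic after multiplication by $\R^k$ for large $k$. We find the least $k$ which works for all $n$-manifolds, for every $n$ and in the smooth, piecewise linear and topological categories. It is $n+1$ unless $n$ is $3$, $7$ or a power of $2$. We also find the least $k$ for orientable manifolds when $n\geq5$ and for simply connected manifolds when $n\geq11$. In odd dimensions the value $n+1$ is attained by fake lens spaces with fundamental group of order $8$.
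\end{abstract}

\section{Introduction}

Let CAT stand for the smooth, piecewise linear or topological category. A homotopy equivalence of closed CAT-manifolds is \emph{tangential} if it preserves stable tangent bundles. The Stable Equivalence Theorem of B. Mazur \cite{Maz} says that such an equivalence $N\to M$ exists precisely when $N\times\R^k$ and $M\times\R^k$ are CAT-isomorphic for some $k$. If the manifolds have dimension $n$, general position shows that $k=n+1$ is enough.

\noindent\textsc{The question. }
S. Kwasik and R. Schultz \cite{KS} call the least such $k$ the {\bf tangential thickness} of the pair, and their \emph{Optimal Value Question} asks for its value. The form of this question which concerns Mazur's theorem itself is the following.

\noindent\textbf{Question.} \textit{What is the largest tangential thickness $t(n)$ of a pair of tangentially homotopy equivalent closed connected {\rm CAT}-manifolds of dimension $n$?}

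The examples in \cite{KS} stay below the general position bound. Topologically, they are fake lens spaces with fundamental group of odd prime order $p$, and their thickness is at most about $n/(p-1)$. Smoothly, they include homotopy spheres of dimension $n=2^j+1$ and thickness $n-5$; these are of course homeomorphic to $S^n$.

\noindent\textsc{Statements of results. }
Our main result answers the question in all dimensions.

\begin{thm}
In each of the three categories,
\[
t(n)=\begin{cases}
0 & \text{if } n=1,2,\\
n & \text{if } n=3,4,7, \text{ or if } n=2^j\geq16,\\
7 & \text{if } n=8,\\
n+1 & \text{in all other dimensions.}
\end{cases}
\]
\end{thm}

Write $t^{\rm or}(n)$ and $t^{\rm sc}(n)$ for the corresponding maxima over orientable and over simply connected manifolds.

\begin{thm}
Let $n\geq5$. In each of the three categories,
\[
t^{\rm or}(n)=\begin{cases}
7&\text{if } n=7,8,\\
n+1&\text{for all other odd } n,\\
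n&\text{for all other even } n.
\end{cases}
\]
For odd $n\neq7$ the maximum is attained by a lens space with fundamental group $\Z_8$ and a smooth fake lens space.
\end{thm}

\begin{thm}
Let $n\geq11$. In each of the three categories, $t^{\rm sc}(n)=n+1$ if $n$ is odd and $t^{\rm sc}(n)=n-1$ if $n$ is even.
\end{thm}

Both inequalities are proved in a strong form. If $k$ is the stated value, then \emph{every} tangential homotopy equivalence $f$ between manifolds of the given kind is induced, up to homotopy, by a CAT-isomorphism of the products with $\R^k$. On the other hand, if $k>0$ there are \emph{smooth} manifolds of the given kind, tangentially homotopy equivalent in the smooth sense, whose products with $\R^{k-1}$ are not even \emph{homeomorphic}. For instance, there is a smooth fake lens space $N^5$, tangentially homotopy equivalent to $L=S^5/\Z_8$, such that $N\times\R^5$ is not homeomorphic to $L\times\R^5$.

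\noindent\textsc{Methods and earlier work. }
As in \cite{KS}, surgery turns the problem into one of desuspending a map $M\to SG$, but here everything happens at the prime $2$. The obstruction in codimension $n$ is a suspended Stiefel--Whitney class $\sigma_n\in H^n(M;\Z_2)$. The difficulty is that the map to $SG$ is only determined modulo $[M,\mathrm{STop}]$, a group which contains the cokernel of $J$ and is out of reach in general. We use manifolds on which the Steenrod algebra forces $\sigma_n$ to be determined by $\sigma_3$, and in degree $3$ the space $\mathrm{STop}$ is well understood.

The class $\sigma_n$ is familiar from the enumeration of unstable bundles by I. M. James and E. Thomas \cite{JT}. The closest earlier work concerns the homotopy invariance of the unstable tangent bundle, studied by J. Dupont \cite{Du} and W. Sutherland \cite{Su}, who compare this enumeration for vector bundles and for spherical fibrations. Y. Byun \cite{By} found a homotopy equivalence of odd-dimensional smooth manifolds which preserves the stable tangent bundle but not the unstable one. These papers deal with bundles and a given map, rather than with the homeomorphism types of products. In dimensions $3$ and $4$ we use known manifolds: the lens spaces of J. Milnor's example \cite{Mi}, and the fake $\RP^4\#\CP^2$ of \cite{HKT} and \cite{RuS}.

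\noindent\textsc{Outline of this paper. }
Section 2 recalls the surgery criterion and introduces the classes $\sigma_k$. All upper bounds are proved in Section 3. In Section 4 we study maps from $\Z_8$ lens spaces to $SG$, and in Section 5 we realize one of them by homotopy equivalences. Section 6 shows that the resulting invariant does not depend on the choice of homotopy equivalence. Theorems 1 and 2 are proved in Section 7, and Theorem 3 in Section 8.

\section{Normal Invariants and Stiefel--Whitney Classes}

Manifolds denoted by $M$ or $N$ are closed and connected. Cohomology has $\Z_2$ coefficients unless others are shown, and a class is \emph{integral} if it is the reduction of a class with $\Z$ coefficients.

Let $SG_k$ be the monoid of degree one self-maps of $S^{k-1}$, and let $SG$ be its stabilization. We write $[X,SG]$ and $[X,G/\CAT]$ additively, using Whitney sum. The image of $g\in[X,SG]$ in $[X,G/\CAT]$ is denoted by $[g]$; it is zero if and only if $g$ lifts to $\mathrm{SCAT}$. The normal invariant $\eta(f)\in[M,G/\CAT]$ of a homotopy equivalence $f:N\to M$ has the following standard properties (see \cite{MM}, \cite{MTW}, \cite{Wa}).

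\begin{itemize}
\item[(N1)] The map $f$ is tangential if and only if $\eta(f)=[g]$ for some $g\in[M,SG]$.
\item[(N2)] If $h$ is a homotopy self-equivalence of $M$, then $\eta(hf)=\eta(h)+(h^{-1})^*\eta(f)$.
\item[(N3)] Normal invariants are natural for pulling back along fibre bundles over $M$, and for restricting to a submanifold of $M$ along which $f$ is split.
\item[(N4)] The fibre-preserving self-equivalences of $M\times S^{k-1}$ and of $(M\times D^k,M\times S^{k-1})$ given by $a:M\to SG_k$ have normal invariant pulled back from $\pm[a]$.
\end{itemize}

We say that a normal invariant \emph{lifts to $SG_k$} if it equals $[g]$ for some $g$ which lifts to $SG_k$. The following criterion is essentially Propositions 3.1 and 3.2 of \cite{KS}. We recall the argument because we also need it in the smooth category and in low dimensions.

\begin{prop}\label{crit}
Let $f:N^n\to M^n$ be a homotopy equivalence of {\rm CAT}-manifolds. If $f$ is induced by a {\rm CAT}-isomorphism $N\times\R^k\to M\times\R^k$, then $\eta(f)$ lifts to $SG_k$. The converse holds if $k\geq3$ and $n+k\geq6$.
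\end{prop}

\begin{proof}
Suppose that $f$ is represented by an embedding of $N$ in $M\times\R^k$ whose normal bundle fills out the whole space. Projecting a large sphere bundle to $\R^k\smallsetminus\{0\}$ gives a fibre homotopy trivialization of the normal bundle, and these data represent $\pm f^*\eta(f)$. If the normal bundle is a product, the trivialization is a map $N\to G_k$, and after a reflection it is a map to $SG_k$.

Conversely, if $\eta(f)$ lifts to $SG_k$, then by (N4) the map $f\times\mathrm{Id}(D^k)$ has the same normal invariant as a fibre-preserving self-equivalence of $(M\times D^k,M\times S^{k-1})$. By the $\pi$--$\pi$ Theorem these two homotopy structures are $h$-cobordant. The interiors of $N\times D^k$ and $M\times D^k$ are then isomorphic by a map inducing $f$ (\cite{KS}, Proposition 3.1 and Complement 3.1).
\end{proof}

A map $g:X\to SG$ on a connected complex classifies a stable spherical fibration over $\Sigma X$. For $k\geq1$, let
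$$\sigma_k(g)\in H^k(X)$$
correspond to its Stiefel--Whitney class $w_{k+1}$. Products vanish in a suspension, so $\sigma_k$ is a homomorphism. For the same reason Wu's formula, which in this case is just the Adem relation applied to the Thom class, becomes
\begin{equation}\label{wu}
\Sq^i\sigma_k=\binom{k}{i}\sigma_{k+i};\qquad\text{in particular}\quad\sigma_{2k}=\sigma_k^2 .
\end{equation}
An oriented $S^{k-1}$-fibration has $w_i=0$ for $i>k$, and $w_k$ is the reduction of its Euler class. Hence:
\begin{equation}\label{obst}
\text{if $g$ lifts to $SG_k$, then $\sigma_i(g)=0$ for $i\geq k$ and $\sigma_{k-1}(g)$ is integral.}
\end{equation}

Two families of maps to $SO$ will be used to adjust these classes. The reflection map $\RP^\infty\to SO$ gives, for each $u\in H^1(X)$, a class $\lambda(u)\in[X,SG]$ which lifts to $SO$ and has $\sigma_k(\lambda(u))=u^k$. For $n=3,7$, the clutching map $S^n\to SO$ of the Hopf bundle has $\sigma_n\neq0$.

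\section{Desuspension Results}

Let $Y_k=SG/SG_k$ be the homotopy fibre of $BSG_k\to BSG$, so that $g:M\to SG$ lifts to $SG_k$ exactly when the composite $M\to SG\to Y_k$ is nullhomotopic. Put $P_k=\RP^\infty/\RP^{k-1}$. For $k\geq3$ there are maps
$$P_k\longrightarrow SO/SO_k\longrightarrow Y_k,$$
compatible with increasing $k$, and their composite is $(2k-3)$-connected (\cite{Ja} for the first map and \cite{Hae} for the second). Thus $Y_k$ is $(k-1)$-connected, and $\pi_k(Y_k)$ is $\Z$ for even $k$ and $\Z_2$ for odd $k$. The nonzero class in $H^k(Y_k)$ transgresses to $w_{k+1}$, which vanishes on $BSG_k$; this also shows that $\pi_3(Y_3)\neq0$. Consequently that class pulls back to $\sigma_k$ on $SG$.

For odd $k$, the $(k+1)$-cell of $P_k$ is attached by a map of degree $2$, and $\Sq^2$ on the bottom class is nonzero if and only if $k\equiv3$ mod $4$. Therefore
\begin{equation}\label{pi}
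\pi_{k+1}(P_k)=\begin{cases}0& k\equiv3 \bmod 4,\\ \Z_2&k\equiv1\bmod 4,\end{cases}
\end{equation}
and the nonzero element is the Hopf map on the bottom cell.

\begin{prop}\label{top}
Let $M$ have dimension $n\geq3$, and let $g\in[M,SG]$. Then $g$ lifts to $SG_{n+1}$, and it lifts to $SG_n$ if and only if $\sigma_n(g)=0$. If $n$ is even and $M$ is orientable, then $g$ always lifts to $SG_n$.
\end{prop}

\begin{proof}
The space $Y_{n+1}$ is $n$-connected. The only obstruction to lifting to $SG_n$ lies in $H^n(M;\pi_n(Y_n))$, and it reduces mod $2$ to $\sigma_n(g)$. This settles the case of odd $n$. If $n$ is even and $M$ is nonorientable, reduction mod $2$ is an isomorphism on $H^n(M;\Z)=\Z_2$. If $n$ is even and $M$ is orientable, the obstruction is pulled back from the finite group $H^n(SG;\Z)$ to $H^n(M;\Z)=\Z$, so it vanishes.
\end{proof}

\begin{prop}\label{exc}
Let $M$ have dimension $n\geq3$, and let $g\in[M,SG]$. If $n$ is $3$, $7$ or a power of $2$, then $[g]$ lifts to $SG_n$. If $n=8$, then $[g]$ lifts to $SG_7$.
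\end{prop}

\begin{proof}
We may add to $g$ any class which lifts to $SO$. For $n=3,7$ we can make $\sigma_n(g)$ vanish by using a map $M\to S^n\to SO$. For $n=2^j$ we add $\lambda(\sigma_1(g))$, after which $\sigma_n(g)=\sigma_1(g)^n=0$. In both cases Proposition \ref{top} applies.

Let $n=8$ and $\sigma_1(g)=0$. Then $\Sq^1\sigma_7(g)=\sigma_8(g)=0$. Since $H^8(M;\Z)$ is $\Z$ or $\Z_2$, the integral Bockstein of $\sigma_7(g)$ vanishes, so $\sigma_7(g)$ is integral. On an $8$-dimensional complex every integral class of degree $7$ is induced by a map to $S^7$. After adding a map $M\to S^7\to SO$ we therefore have $\sigma_7(g)=0$. Since $\pi_8(Y_7)=0$ by \eqref{pi}, the map $M\to Y_7$ is now nullhomotopic.
\end{proof}

\begin{prop}\label{scup}
If $M$ is a simply connected topological manifold of even dimension $n\geq10$, then every $g\in[M,SG]$ lifts to $SG_{n-1}$.
\end{prop}

\begin{proof}
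Since $n\leq2(n-3)-3$, the map $M\to Y_{n-3}$ lifts to $P_{n-3}$. It suffices to show that the composite $\varphi:M\to P_{n-3}\to P_{n-1}$ is nullhomotopic. As $H^{n-1}(M)=0$, the map $\varphi$ is the composite of a degree one map $M\to S^n$ with some $\alpha\in\pi_n(P_{n-1})$. By \eqref{pi} we may assume that $n\equiv2$ mod $4$. The first $k$-invariant of $P_{n-1}$ is then $\Sq^2$, so $[M,P_{n-1}]=H^n(M)/\Sq^2H^{n-2}(M)$. This group is zero unless $M$ is spin.

Suppose that $M$ is spin, and let $E_*$ be the reduced homology theory given by the Thom spectrum of topological spin bundles. Then $M$ has a fundamental class in $E_n(M)$, and the coefficients of $E$ agree with the stable homotopy groups of spheres in degrees $\leq2$. Hence $\pi_n(P_{n-1})\cong E_n(P_{n-1})$, with $\alpha$ corresponding to $\varphi_*[M]$. It is enough to show that $E_n(P_{n-3})\to E_n(P_{n-1})$ is zero.

In the Atiyah--Hirzebruch spectral sequence for $P_{n-3}$ we have $H_n(P_{n-3};\Z)=0$. The differential $d_2$ on $H_{n-1}(P_{n-3};\Z_2)$ is dual to $\Sq^2$, and it is injective because $n-3\equiv3$ mod $4$. Thus every element of $E_n(P_{n-3})$ comes from the $(n-2)$-skeleton, which is collapsed in $P_{n-1}$.
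\end{proof}

\section{Tangential Normal Invariants of $\Z_8$ Lens Spaces}

Let $L=L^{2m-1}$ be a lens space with fundamental group $\Z_8$, where $m\geq3$. Then $H^*(L)$ has the basis $y^i,xy^i$ for $0\leq i\leq m-1$, where $|x|=1$, $|y|=2$, $x^2=0$ and $\Sq^1y=0$. The integral cohomology vanishes in odd degrees below $2m-1$. For $g\in[L,SG]$ define $c_i(g)\in\Z_2$ by
$$\sigma_{2i+1}(g)=c_i(g)\,xy^i,$$
and put $\eps(g)=c_1(g)$. Adding $\lambda(x)$ to $g$ changes $c_0(g)$ and no other $c_i(g)$.

\begin{lem}\label{w4}
The class $w_4$ of a stable topological spin bundle is integral.
\end{lem}

\begin{proof}
The classifying space for such bundles is $3$-connected, and its fourth homotopy group is $\pi_3(\Top)\cong\Z\oplus\Z_2$ (\cite{KiS}, Essay V). The homomorphism $w_4:\Z\oplus\Z_2\to\Z_2$ factors through $\pi_4(BG)=\Z_{24}$, so it kills the element of order $2$. Hence it lifts to a homomorphism into $\Z$.
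\end{proof}

\begin{cor}\label{eps}
The value $\eps(g)$ depends only on $[g]\in[L,G/\Top]$.
\end{cor}

\begin{proof}
Suppose that $g$ lifts to $\mathrm{STop}$. We may assume that $\sigma_1(g)=0$, and then $g$ comes from a topological spin bundle over $\Sigma L$. By Lemma \ref{w4} the class $\sigma_3(g)$ is integral. But $H^3(L;\Z)=0$.
\end{proof}

Thus $\eps$ is a homomorphism on the group of tangential topological normal invariants of $L$. We define it by restriction on any space which is equipped with a map from $L$.

Next we construct a class with $\eps=1$. Let $\Delta\subset O(2)$ be the dihedral group of order $16$ generated by the eighth roots of unity and complex conjugation. Maps on classifying spaces are to be understood on large finite skeleta. Let $K=k_2+k_6+\cdots\in H^*(G/\Top)$ be the total Kervaire class. We use two facts about it (\cite{RoS}, \cite{BMM}, and Chapter 4 of \cite{MM}). It is additive under Whitney sum, and the Kervaire invariant of a normal invariant $\gamma$ on an even-dimensional manifold $M$ is $\langle v(M)^2\,\gamma^*K,[M]\rangle$, where $v(M)$ is the total Wu class.

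\begin{prop}\label{model}
There are classes $\gamma\in[BO(2),G/O]$ and $g_0\in[B\Delta,SG]$ with the following properties:
\begin{itemize}
\item[(i)] The restriction of $\gamma$ to $B\Delta$ is $[g_0]$.
\item[(ii)] $\gamma^*K=0$.
\item[(iii)] On $B\Z_8$ we have $\sigma_{2i+1}(g_0)=xy^i$ for all $i\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V_k$ be $\C$, with a unit complex number $\zeta$ acting by $\zeta^k$ and conjugation acting in the usual way. Consider the following proper $O(2)$-equivariant map, of the type used by Meyerhoff and Petrie \cite{MP}:
$$\omega:V_3\oplus V_8\longrightarrow V_1\oplus V_{24},\qquad\omega(u,v)=(u^3\bar v,\ u^8+v^3).$$
The preimage of $(0,1)$ consists of three points of local degree $3$ and eight points of local degree $-1$. So $\omega$ has degree one, and it defines a class $\gamma'\in[BO(2),G/O]$.

Let $\psi$ be the endomorphism of $O(2)$ which cubes rotations and fixes conjugation, and put $\gamma=\gamma'+\psi^*\gamma'$. Since $\psi$ is the identity on the diagonal matrices, it induces the identity on $H^*(BO(2))$. Hence $\gamma^*K=2\gamma'^*K=0$.

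The class $\gamma$ is represented by
$$\Omega=\omega\times\omega:\ V_3\oplus V_8\oplus V_9\oplus V_{24}\longrightarrow V_1\oplus V_{24}\oplus V_3\oplus V_{72}.$$
As a representation of $\Delta$, the space $V_k$ depends only on $k$ mod $8$. After a permutation of coordinates, $\Omega$ is thus a $\Delta$-equivariant self-map of degree one of $V=V_1\oplus V_3\oplus V_0\oplus V_0$. It defines a fibre homotopy self-equivalence of a vector bundle over $B\Delta$, and hence a class $g_0$ satisfying (i). On the subspace $V_0\oplus V_0=\R^4$ fixed by $\Z_8$, the map $\Omega$ has degree $9$.

To prove (iii), put $B=B\Z_8$ and let $\theta$ be the oriented spherical fibration over $S^1\times B$ obtained as the mapping torus of this self-equivalence. If $s$ generates $H^1(S^1)$ and $S=\sum_k\sigma_k(g_0)$, then
$$w(\theta)=(1+y)^2(1+sS).$$
The fixed subspace gives a map from $B_+\wedge Z$ to the Thom space of $\theta$, where $Z=S^4\cup_8e^5$ is the reduced mapping torus of a map of degree $9$ on $S^4$. The induced map in cohomology is linear over $H^*(S^1\times B)$, and $\widetilde H^*(Z)$ has a basis $\iota,s\iota$ with $\Sq\,\iota=\iota$.

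The Thom class pulls back to an integral class of the form $(y^2+c\,sxy)\iota$. The first two Bocksteins vanish on $B_+\wedge Z$, and the third sends $x$ to $y$ and $\iota$ to $s\iota$. It therefore sends our class to $(1+c)\,sy^2\iota$, so that $c=1$. Applying the total Steenrod square to the Thom class now gives
$$y^2(1+y)^2+sxy(1+y)=(1+y)^2(1+sS)(y^2+sxy).$$
Comparing the coefficients of $s$, we find that $S=x/(1+y)$.
\end{proof}

Put $g_1=g_0+\lambda(x)\in[L,SG]$. Then $[g_1]=[g_0]$, $\sigma_1(g_1)=0$, and $c_i(g_1)=1$ for $i\geq1$.

The next result carries information from degree $3$ to the top degree. It is stated in a form which will also serve in Section 8.

\begin{prop}\label{prop}
Let $m\geq3$ and $m\neq4$. Let $X$ be a connected finite complex with an epimorphism $H^{\geq2}(L^{2m-1})\to H^{\geq2}(X)$ of modules over the Steenrod algebra which is bijective in odd degrees. If $g\in[X,SG]$ has $\sigma_1(g)=\sigma_3(g)=0$, then $\sigma_k(g)=0$ for all $k$.
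\end{prop}

\begin{proof}
Define $c_i=c_i(g)$ for $1\leq i\leq m-1$ as before. By \eqref{wu} it suffices to show that all the $c_i$ vanish. We have
$$\Sq^{2j}(xy^i)=\binom ij xy^{i+j}\qquad\text{and}\qquad\Sq^{2j}\sigma_{2i+1}=\binom ij\sigma_{2(i+j)+1}.$$
Hence $c_i=c_{i+j}$ whenever $\binom ij$ is odd and $i+j\leq m-1$.

We show that $c_l=0$ by induction on $l$, starting from $c_1=0$. If $l+1=2^a(2b+1)$ with $b\geq1$, take $j=2^a$ and $i=2^{a+1}b-1$; then $c_l=c_i=0$. If $l+1=2^a\geq4$ and $l\leq m-2$, then $c_l=c_{l+1}=c_{(l+1)/2}=0$.

There remains the case where $l=m-1$ and $m\geq8$ is a power of $2$. Let $U$ be the Thom class of the fibration over $\Sigma X$ classified by $g$. We know that $\Sq^iU=0$ for $0<i<2m$. Since $2m\geq16$, Adams' decomposition of $\Sq^{2m}$ by secondary operations (\cite{Ad}, Theorem 4.6.1) expresses $\Sq^{2m}U$ as a sum of classes $a(vU)$, where $a$ is a Steenrod operation of positive degree and $v\in\widetilde H^*(\Sigma X)$. Products vanish in $\Sigma X$, so $a(vU)=(av)U$.

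But no square of positive degree maps nontrivially into $H^{2m-1}(X)$. Indeed, the odd squares vanish on $H^*(L)$, and $\binom{m-1-j}{j}$ is even for $j>0$ because the binary digits of $j$ and $m-1-j$ are complementary. Therefore $\Sq^{2m}U=0$.
\end{proof}

\begin{cor}\label{all}
If $m\geq3$ and $m\neq4$, then $c_i(g)=\eps(g)$ for all $g\in[L^{2m-1},SG]$ and $1\leq i\leq m-1$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop} to $g+c_0(g)\lambda(x)+\eps(g)g_1$.
\end{proof}

\section{Surgery on Lens Spaces and Lens Space Bundles}

We shall use two families of manifolds. For $n=2m-1\geq5$, let $L_n$ be the $\Z_8$ lens space with weights $(1,\dots,1)$ if $m$ is odd and $(1,3,\dots,1,3)$ if $m$ is even. For odd $m\geq3$ and $1\leq r<2m-1$, let
$$M(r,m)=(S^r\times S^{2m-1})/\Delta .$$
Here $O(2)$ acts on $S^{2m-1}$ as on the unit sphere of $V_1^m$, and it acts antipodally on $S^r$ through $O(2)/SO(2)$. Thus $M(r,m)$ is a bundle over $\RP^r$ with fibre $L=L_{2m-1}$, and it is doubly covered by $S^r\times L$. Conjugation reverses the orientation of $L$, so $M(r,m)$ is orientable exactly when $r$ is even. All these manifolds map to $B\Delta$ and so carry the class $g_0$. On $M(r,m)$ we define $\eps$ by restriction to the fibre.

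If $n=2^aq$, where $a\geq1$ and $q\geq3$ is odd, put
$$M_n=M\bigl(2^a-1,\ 2^{a-1}(q-1)+1\bigr).$$
This is a nonorientable manifold of dimension $n$.

\begin{prop}\label{detect}
Let $M=L_n$ with $n\neq7$, or let $M=M_n$. For every $g\in[M,SG]$ we have $\langle\sigma_n(g),[M]\rangle=\eps(g)$.
\end{prop}

\begin{proof}
For $L_n$ this is contained in Corollary \ref{all}. Let $M_n=M(r,m)$. We have $H^*(B\Delta)=\Z_2[t,x,y]/(x^2+tx)$, where $t$ comes from $\Delta/\Z_8$ and $x,y$ restrict to the classes of the same names on $B\Z_8$. By the Leray--Hirsch Theorem, $t^rxy^{m-1}$ is the nonzero class of $H^n(M_n)$, and $t^{r+1}=t^{2^a}=0$.

Applying Corollary \ref{all} to the fibre, we get $\sigma_q(g)=\eps(g)\,xy^{(q-1)/2}+tv$ for some $v$. Hence by \eqref{wu}
\[
\sigma_n(g)=\sigma_q(g)^{2^a}=\eps(g)\,x^{2^a}y^{m-1}=\eps(g)\,t^rxy^{m-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{real}
If $M$ is $L_n$ or $M(r,m)$, then there is a homotopy equivalence of smooth manifolds $f:N\to M$ with $\eta(f)=[g_0]$. In particular, $f$ is tangential.
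\end{prop}

\begin{proof}
By Proposition \ref{model}(ii), the Kervaire invariants of $\gamma$ vanish on all closed manifolds mapping to $BO(2)$. We need the following surgery obstruction groups (\cite{Wa}, Chapter 13; for $\Z_8$ see also \cite{MW}, Section 2):
\begin{itemize}
\item For $\pi=\Z_2$ or $\Z_8$, we have $L^s_1(\pi,+)=0$, and $L_3^s(\pi,+)=\Z_2$ is detected by the Kervaire invariant in codimension one.
\item The groups $L_{2i}(\Z_2,-)=\Z_2$ are detected by the Kervaire invariant.
\item The group $L_2^s(\Z_8,+)$ is detected by the multisignature and the Arf invariant.
\end{itemize}
The first item proves the assertion for $L_n$.

Let $M=M(r,m)$ with $r\geq2$. Then $M$ is a circle bundle over the Dold manifold $P=(S^r\times S^{2m-1})/O(2)$, and $[g_0]$ is pulled back from the class $\gamma$ on $P$. The manifold $P$ has fundamental group $\Z_2$ and dimension $r+2m-2\geq6$, and it is orientable exactly when $r$ is odd. By the first two items, $\gamma$ is the normal invariant of a homotopy equivalence with target $P$. We obtain $f$ by pulling back the circle bundle.

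If $r=1$, then $M$ is the mapping torus of conjugation $\kappa:L\to L$. Since $L_1^s(\Z_8,+)=0$, we can represent $[g_0]$ by a normal map which restricts over a fibre to a simple homotopy equivalence $f_0:L'\to L$. Cutting along $L'$ gives a normal cobordism from $f_0$ to $\kappa f_0$, with a surgery obstruction in $L_2^s(\Z_8,+)$.

The Arf invariant of this obstruction is the Kervaire invariant of the closed problem, which is zero. Its multisignature is purely imaginary, so it vanishes at the identity. At $T\neq1$ in $\Z_8$, it is the difference of the Atiyah--Singer invariants of $(L',f_0)$ and $(L',\kappa f_0)$. Composition with $\kappa$ reverses the orientation and inverts $T$, so it changes $\rho(T)$ to $-\overline{\rho(T)}$. This equals $\rho(T)$, since $\rho$ is purely imaginary for odd $m$. The obstruction therefore vanishes. We complete surgery relative to the boundary and glue the ends back together.
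\end{proof}

\section{Weak Rigidity for Self-Equivalences}

A homeomorphism $N\times\R^k\to M\times\R^k$ need not induce the homotopy equivalence $f$ of Proposition \ref{real}, so we must consider all homotopy equivalences $N\to M$. In this section normal invariants are topological.

\begin{lem}\label{iso}
Every homotopy self-equivalence of $L_n$ is homotopic to an isometry.
\end{lem}

\begin{proof}
A self-equivalence which induces multiplication by $u$ on $\Z_8$ has degree congruent to $u^m$ mod $8$, and its homotopy class is determined by $u$ and its degree (\cite{Co}, \S29). Since $1\not\equiv-1$ mod $8$, it is determined by $u$ alone. If $m$ is odd, then $u\equiv u^m\equiv\pm1$, and conjugation realizes $-1$. If $m$ is even, conjugation realizes $-1$ and interchanging the coordinates in pairs realizes $3$.
\end{proof}

\begin{lem}\label{prod}
Let $m\geq3$ be odd, $L=L_{2m-1}$ and $1\leq r<2m-1$. If $h$ is a tangential homotopy self-equivalence of $S^r\times L$, then $\eps(\eta(h))=0$.
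\end{lem}

\begin{proof}
Write $h=(h_1,h_2)$. The homology group $H_r(S^r\times L;\Z)$ has rank one, so $h_1$ has degree $\pm1$ on $S^r$. After composing with a reflection we may assume that this degree is $1$. Then $\alpha(p,z)=(h_1(p,z),z)$ is the self-equivalence given by a map $a:L\to SG_{r+1}$.

The first component of $\beta=h\alpha^{-1}$ is homotopic to the projection, so we may take $\beta$ to be a fibre homotopy equivalence over $S^r$. By Lemma \ref{iso} we may assume that it restricts to a diffeomorphism $\beta_0$ on the fibre $L$. By (N2)--(N4), the restriction of $\eta(h)=\eta(\beta\alpha)$ to $L$ is $\pm(\beta_0^{-1})^*[a]$. Since $2m-1\geq r+1$, it follows from \eqref{obst} that $c_{m-1}(a)=0$. Hence $\eps(a)=0$ by Corollary \ref{all}.
\end{proof}

\begin{prop}\label{rigid}
Let $f:N\to M$ be as in Proposition $\ref{real}$. Then $\eps(\eta(f'))=1$ for every tangential homotopy equivalence $f':N\to M$.
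\end{prop}

\begin{proof}
Write $f'\simeq hf$, where $h$ is a tangential self-equivalence of $M$. For $M=L_n$ the result follows from Lemma \ref{iso} and Proposition \ref{model}(iii).

Let $M=M(r,m)$. The fundamental group is $\Delta$ for $r\geq2$ and $\Z_8\rtimes\Z$ for $r=1$. In both cases $\Z_8$ is a characteristic subgroup, and its centralizer corresponds to the double covering $S^r\times L$. So $h$ lifts to a self-equivalence $\tilde h$ of $S^r\times L$. By (N2) and (N3), the pullback of $\eta(f')$ to this covering is
$$\eta(\tilde h)+(\tilde h^{-1})^*[g_0].$$
The first summand has $\eps=0$ by Lemma \ref{prod}. On $S^r\times L$ the class $g_0$ is pulled back from $B\Z_8$. The composite of the inclusion of $L$, the map $\tilde h^{-1}$ and the map to $B\Z_8$ is an isomorphism on $\pi_1$, and hence on $H^3$. So the second summand has $\eps=1$.
\end{proof}

\begin{lem}\label{circle}
Suppose that $M$ and $N$ have finite fundamental groups and that $N\times S^1\times\R^k$ is homeomorphic to $M\times S^1\times\R^k$. Then there is a homotopy equivalence $N\to M$ whose normal invariant lifts to $SG_k$.
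\end{lem}

\begin{proof}
Proposition \ref{crit} gives a homotopy equivalence $N\times S^1\to M\times S^1$ whose normal invariant lifts to $SG_k$. Both manifolds have first Betti number one. After a reflection and a homotopy, the equivalence therefore commutes with the projections to $S^1$. Restrict it to a fibre and apply (N3).
\end{proof}

\section{Proofs of Theorems 1 and 2}

For $n\leq2$, every homotopy equivalence of closed $n$-manifolds is homotopic to an isomorphism. For $n\geq3$, the upper bounds in both theorems follow from (N1) and Propositions \ref{crit}, \ref{top} and \ref{exc}. It remains to give the examples.

\begin{proof}{\sf (Theorem 2)}\quad
Let $n\geq5$ be odd and different from $7$, and let $N\to L_n$ be given by Proposition \ref{real}. Suppose that $N\times\R^n$ is homeomorphic to $L_n\times\R^n$. By Proposition \ref{crit} there is a homotopy equivalence $f':N\to L_n$ with $\eta(f')=[g]$, where $g$ lifts to $SG_n$. Then $\sigma_n(g)=0$, so $\eps(g)=0$ by Proposition \ref{detect}. This contradicts Proposition \ref{rigid}, and hence $t^{\rm or}(n)=n+1$.

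By Lemma \ref{circle}, the same contradiction arises if $N\times S^1\times\R^n$ is homeomorphic to $L_n\times S^1\times\R^n$. Hence $t^{\rm or}(n+1)=n+1$.

For dimensions $7$ and $8$, use the orientable $7$-manifold $M=M(2,3)$, whose fundamental group is $\Delta$, and the manifold $N$ of Proposition \ref{real}. Suppose that the products of $M$ and $N$ with $\R^6$, or with $S^1\times\R^6$, are homeomorphic. As before, we obtain a class $g\in[M,SG]$ which lifts to $SG_6$ and has $\eps(g)=1$. But $M$ contains $M(1,3)=M_6$, on which $\sigma_6(g)\neq0$ by Proposition \ref{detect}. This contradicts \eqref{obst}, so $t^{\rm or}(7)=t^{\rm or}(8)=7$.
\end{proof}

\begin{proof}{\sf (Theorem 1)}\quad
If $n\geq5$ is odd or a power of $2$, the examples of Theorem 2 attain the upper bound. If $n$ is even and not a power of $2$, let $N\to M_n$ be given by Proposition \ref{real}. Exactly as for $L_n$, Propositions \ref{crit}, \ref{detect} and \ref{rigid} show that $N\times\R^n$ is not homeomorphic to $M_n\times\R^n$.

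Let $n=3$. The lens spaces $L(7,1)$ and $L(7,2)$ are parallelizable and homotopy equivalent. A homeomorphism between their products with $\R^2$ would give an $h$-cobordism between their products with $S^1$, and then a homeomorphism between their products with $T^2$. This is impossible by \cite{KS1}, since the two spaces are not isometric.

Let $n=4$ and $M=\RP^4\#\CP^2$. By \cite{HKT} and \cite{RuS} there is a smooth manifold $N$ which is homotopy equivalent but not homeomorphic to $M$. Any homotopy equivalence $N\to M$ is tangential in the smooth sense. Indeed, the difference of the tangent bundles has trivial Stiefel--Whitney classes, so it is a spin bundle. It is then classified by $p_1/2\in H^4(N;\Z)=\Z_2$, which reduces to $w_4=0$.

Suppose that $N\times\R^3$ is homeomorphic to $M\times\R^3$. Then some homotopy equivalence $f':N\to M$ has a normal invariant which factors through $SG_3/SO_3$. This space is equivalent to the universal covering of $\Omega^2_0S^2$ (see the proof of Proposition 3.3 in \cite{KS}). Its first two nonzero homotopy groups are $\pi_4(S^2)=\Z_2$ and $\pi_5(S^2)=\Z_2$, and composition with the Hopf map takes one onto the other. Its first $k$-invariant is therefore the square of the fundamental class. Consequently $k_2=\eta(f')^*k_2\in H^2(M)$ satisfies $k_2^2=0$.

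The Kervaire invariant of $f'$ vanishes, so we also have $w_1^2k_2=0$. The group $H^2(M)$ has an orthonormal basis consisting of $w_1^2$ and the generator of $H^2(\CP^2)$, and the two equations force $k_2=0$. Thus $\eta(f')$ comes from $H^4(M;\pi_4(G/\Top))=\Z_2$. The nonzero element of this group changes the Kirby--Siebenmann invariant, and both manifolds are smooth, so $\eta(f')=0$. Since $L_5(\Z_2,-)=0$ and $Wh(\Z_2)=0$, topological surgery \cite{FQ} shows that $N$ is homeomorphic to $M$. This contradiction proves that $t(4)=4$.
\end{proof}

\section{The Simply Connected Case}

Let $n\geq11$ and $m=\lceil n/2\rceil$, and let $L=L^{2m-1}$ be the $\Z_8$ lens space with all weights equal to $1$. Put $Q=L$ if $n$ is odd and $Q=L\times S^1$ if $n$ is even. We shall kill the fundamental group of $Q$ by surgery.

Near the first coordinate circle $C\subset L$ we have the coordinates
$$\bigl(z_1^8/|z_1|^8,\ z_2/z_1,\ \dots,\ z_m/z_1\bigr)\in S^1\times\C^{m-1}.$$
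If $n$ is odd, do surgery on $C$ with this framing. If $n$ is even, do surgery on $C\times\{1\}$ and $\{p\}\times S^1$ with the product framings, where $p\notin C$ is fixed by conjugation. Let $W$ be the trace of the surgery and $X$ its result, which is simply connected. Conjugation on $L$, and for even $n$ also the reflection of $S^1$, act orthogonally on both factors of each attaching region. They therefore induce diffeomorphisms of $W$ and $X$.

Up to homotopy, $W$ is obtained from $Q$ by attaching $2$-cells and from $X$ by attaching $(n-1)$-cells. With any coefficients, $H^i(W)\cong H^i(Q)$ for $i\geq3$ and $H^i(W)\cong H^i(X)$ for $i\leq n-3$. Moreover, the lens spaces $L^{2l-1}\subset L$ of dimension at most $n-2$ can be deformed into $X$ inside $W$. Using $L^5$ we define $\eps$ on $X$. We record the following consequences.
\begin{itemize}
\item[(a)] $H^2(X;\Z)\cong\Z$ has a generator $z$ corresponding to a generator of $H^2(L;\Z)$, and $z^2$ generates $H^4(X;\Z)\cong\Z_8$. Conjugation sends $z$ to $-z$. The reflection fixes $z$ and reverses the orientation.
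\item[(b)] If $n$ is odd, then $H^3(X;\Z)=0$, and we put $A=z^{m-2}$. If $n$ is even, then $H^3(X;\Z)\cong\Z_8$ is generated by the class $e$ corresponding to the product of $z$ with the generator of $H^1(S^1;\Z)$, and we put $A=ez^{m-3}$. In both cases $A$ generates $H^{n-3}(X;\Z)\cong\Z_8$.
\item[(c)] $H^3(X)$ is spanned by $xy$ and, for even $n$, by $e$. Hence for $g\in[X,SG]$ the following are equivalent: $\eps(g)=1$; the class $\sigma_3(g)$ is not integral; $\sigma_3(g)A\neq0$.
\end{itemize}
In particular, $\eps$ is invariant under pulling back by self-equivalences of $X$.

\begin{lem}\label{scrigid}
If $h$ is a tangential homotopy self-equivalence of $X$ in the topological category, then $\eps(\eta(h))=0$.
\end{lem}

\begin{proof}
After composing with the diffeomorphisms in (a), we may assume that $h^*z=z$ and, if $n$ is even, that $h$ has degree $1$. The linking number of $z^2$ and $A$ has order $8$, so $h^*A=(\deg h)A$. It follows that $\deg h=1$ for odd $n$, and that $h^*e=e$ for even $n$.

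The mapping torus $T$ of $h$ is thus an oriented Poincar\'e complex of dimension $n+1$, and $z$, $e$ and $A$ extend to integral classes on $T$. The group $H^2(T)$ is spanned by $z$. The group $H^4(T;\Z)$ is finite, while $H^{n+1}(T;\Z)=\Z$. Therefore
\begin{equation}\label{tors}
vA=0\quad\text{for every integral class }v\in H^4(T).
\end{equation}

Let $\nu_T$ be the Spivak fibration of $T$. We claim that $w_4(\nu_T)A=0$. By duality this class equals $\chi(\Sq^4)A$, where $\chi$ is the conjugation of the Steenrod algebra. For odd $n$ it is a multiple of $z^2A=0$. For even $n$ we have $\Sq^1e=0$ and $\chi(\Sq^4)e=(\Sq^4+\Sq^3\Sq^1)e=0$. By the Cartan formula, $\chi(\Sq^4)A$ is then a linear combination of $z^2A=0$ and $(\Sq^2e)z^{m-2}$. Modulo $z^2A$, the latter equals $\Sq^2(zA)=v_2(T)zA$, which is again a multiple of $z^2A$. This proves the claim.

The fibration $\nu_T$ is the mapping torus of the canonical fibre homotopy equivalence $b_0$ of the stable normal bundle of $X$ which covers $h$ and preserves the Pontrjagin--Thom class. Since $h$ is tangential, it is also covered by a topological bundle map $b$, which we take to preserve orientations. The mapping torus of $b$ is a topological bundle $\xi$ over $T$. The difference between $b_0$ and $b$ is a class $g\in[X,SG]$, and by the definition of the normal invariant, $[g]$ is $\eta(h)$ up to sign and pullback by $h$.

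The fibration $\nu_T-\xi$ is pulled back from $T/X=\Sigma(X_+)$, where it is classified by $g$. Since $\sigma_1(g)=\sigma_2(g)=0$, we obtain
$$w_4(\nu_T)=w_4(\xi)+\delta\sigma_3(g),$$
where $\delta:H^i(X)\to H^{i+1}(T)$ is the map in the Wang sequence.

Now $w_2(\xi)$ is $0$ or $z$. In the second case we subtract from $\xi$ the complex line bundle with Chern class $z$; this gives a spin bundle with the same $w_4$. In both cases $w_4(\xi)$ is integral by Lemma \ref{w4}, so $w_4(\xi)A=0$ by \eqref{tors}. Hence $\delta(\sigma_3(g)A)=0$. Since $\delta$ is an isomorphism on $H^n(X)$, it follows from (c) that $\eps(g)=0$.
\end{proof}

\begin{proof}{\sf (Theorem 3)}\quad
The upper bounds follow from Propositions \ref{crit}, \ref{top} and \ref{scup}.

Pull $g_1$ back from $L$ to $Q$. Since $\sigma_1(g_1)=0$, it is trivial on fundamental groups, so it extends over $W$. We denote its restriction to $X$ by $g_1$ as well. The surgery obstruction of $[g_1]\in[X,G/O]$ is zero. Indeed, there is no obstruction for odd $n$, the signature obstruction of a tangential normal invariant vanishes, and the Kervaire invariant equals that of $[g_0]$ on $Q$, which is zero. We obtain a tangential homotopy equivalence of smooth manifolds $f:N\to X$ with $\eta(f)=[g_1]$.

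By (N2), (c) and Lemma \ref{scrigid}, every topologically tangential homotopy equivalence $N\to X$ has $\eps=1$. So if $N\times\R^k$ is homeomorphic to $X\times\R^k$, there is a class $g\in[X,SG]$ which lifts to $SG_k$ and has $\eps(g)=1$.

Let $n$ be odd. The map $H^{\geq2}(L)\cong H^{\geq2}(W)\to H^{\geq2}(X)$ is bijective except in degree $n-1$, where the target is zero. Proposition \ref{prop}, applied to $g-g_1$, gives $\sigma_n(g)=\sigma_n(g_1)\neq0$. By \eqref{obst} we cannot have $k=n$.

Let $n$ be even, and restrict $g$ to the lens space $L^{n-3}$. Since $n-3\geq9$, Corollary \ref{all} shows that $\sigma_{n-3}(g)$ is nonzero there. On the other hand, the restriction map from $H^{n-3}(X;\Z)\cong H^{n-3}(W;\Z)$ to $H^{n-3}(L^{n-3};\Z)$ factors through $H^{n-3}(L;\Z)=0$. So $\sigma_{n-3}(g)$ is not integral, and by \eqref{obst} we cannot have $k=n-2$.
\end{proof}

\textbf{Remarks. 1. } Propositions \ref{crit} and \ref{top} also characterize the extremal homotopy equivalences. Let $f:N^n\to M^n$ be tangential, with $n\geq3$ and $\eta(f)=[g]$. Then $f$ is induced by a CAT-isomorphism $N\times\R^n\to M\times\R^n$ if and only if $\sigma_n(g)$ lies in $\sigma_n([M,\mathrm{SCAT}])$.

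\textbf{2. } We have not determined $t^{\rm or}(4)$, or the full list of values of $t^{\rm sc}(n)$ for $n\leq10$.

\begin{thebibliography}{MTW}

\bibitem[Ad]{Ad} J. F. Adams, \textit{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem[BMM]{BMM} G. Brumfiel, I. Madsen and R. J. Milgram, \textit{PL characteristic classes and cobordism}, Ann. of Math. 97 (1973), 82--159.

\bibitem[By]{By} Y. Byun, \textit{Tangent bundle of a manifold and its homotopy type}, J. London Math. Soc. (2) 60 (1999).

\bibitem[Co]{Co} M. M. Cohen, \textit{A Course in Simple-Homotopy Theory}, Springer, 1973.

\bibitem[Du]{Du} J. L. Dupont, \textit{On homotopy invariance of the tangent bundle I, II}, Math. Scand. 26 (1970).

\bibitem[FQ]{FQ} M. H. Freedman and F. Quinn, \textit{Topology of $4$-Manifolds}, Princeton Univ. Press, 1990.

\bibitem[Hae]{Hae} A. Haefliger, \textit{Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$}, Ann. of Math. 83 (1966), 402--436.

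\bibitem[HKT]{HKT} I. Hambleton, M. Kreck and P. Teichner, \textit{Nonorientable $4$-manifolds with fundamental group of order $2$}, Trans. Amer. Math. Soc. 344 (1994), 649--665.

\bibitem[Ja]{Ja} I. M. James, \textit{The Topology of Stiefel Manifolds}, Cambridge Univ. Press, 1976.

\bibitem[JT]{JT} I. M. James and E. Thomas, \textit{An approach to the enumeration problem for non-stable vector bundles}, J. Math. Mech. 14 (1965), 485--506.

\bibitem[KiS]{KiS} R. C. Kirby and L. C. Siebenmann, \textit{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, 1977.

\bibitem[KS1]{KS1} S. Kwasik and R. Schultz, \textit{Toral and exponential stabilization for homotopy spherical spaceforms}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 571--593.

\bibitem[KS2]{KS} S. Kwasik and R. Schultz, \textit{Tangential thickness of manifolds}, arXiv:1104.4136.

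\bibitem[MW]{MW} T. Macko and C. Wegner, \textit{On the classification of fake lens spaces}, arXiv:0810.1196.

\bibitem[MM]{MM} I. Madsen and R. J. Milgram, \textit{The Classifying Spaces for Surgery and Cobordism of Manifolds}, Ann. of Math. Studies 92, 1979.

\bibitem[MTW]{MTW} I. Madsen, L. Taylor and B. Williams, \textit{Tangential homotopy equivalences}, Comment. Math. Helv. 55 (1980), 445--484.

\bibitem[Maz]{Maz} B. Mazur, \textit{Stable equivalence of differentiable manifolds}, Bull. Amer. Math. Soc. 67 (1961), 377--384.

\bibitem[MP]{MP} A. Meyerhoff and T. Petrie, \textit{Quasi equivalence of $G$ modules}, Topology 15 (1976), 69--75.

\bibitem[Mi]{Mi} J. Milnor, \textit{Two complexes which are homeomorphic but combinatorially distinct}, Ann. of Math. 74 (1961), 575--590.

\bibitem[RoS]{RoS} C. P. Rourke and D. P. Sullivan, \textit{On the Kervaire obstruction}, Ann. of Math. 94 (1971), 397--413.

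\bibitem[RuS]{RuS} D. Ruberman and R. J. Stern, \textit{A fake smooth $\CP^2\#\RP^4$}, Math. Res. Lett. 4 (1997), 375--378.

\bibitem[Su]{Su} W. A. Sutherland, \textit{The Browder--Dupont invariant}, Proc. London Math. Soc. (3) 33 (1976), 94--112.

\bibitem[Wa]{Wa} C. T. C. Wall, \textit{Surgery on Compact Manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}
\end{document}
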